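# GKAT with word hypotheses: optimal decision time, incompleteness, and a complete calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot, Schmid and Wagemaker decide equivalence of GKAT programs of size $n$ under word hypotheses of length $l$ in time roughly $(mk)^l n$, where $m$ is the number of atoms and $k$ the number of actions. They prove completeness for $l=1$ and leave the general case open. We reduce the time to roughly $m^l n$ and show that this is optimal under the Strong Exponential Time Hypothesis. We answer the completeness question negatively: there is a hypothesis of length two for which GKAT is incomplete, even after adding any finite set of valid equations. One additional inference rule restores completeness for all finite sets of word hypotheses, and more generally of Hoare triples about loop-free programs.

## 1. Setting and results

### Definitions

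Fix finite nonempty sets $T$ of primitive tests and $\Sigma$ of actions. Let $\mathrm{At}$ be the set of atoms (truth assignments to $T$), and put $m=|\mathrm{At}|\ge2$ and $k=|\Sigma|$. As in [1], constants in $O(\cdot)$ may depend on $T$ and $\Sigma$, but not on the programs or hypotheses. The inverse Ackermann function is written $\hat\alpha$.

GKAT expressions are given by
$$e,f::=b\mid p\mid ef\mid e+_bf\mid e^{(b)},$$
where $b$ is a Boolean expression over $T$ and $p\in\Sigma$.

A *string* is a guarded string $\alpha_0p_1\alpha_1\cdots p_j\alpha_j$. Its *length* is $j$, and $\alpha_i$ is the atom at *position* $i$. Factors, prefixes and suffixes of strings are always strings, possibly of length zero. A *history* is an element of $(\mathrm{At}\cdot\Sigma)^*$. We also read strings and histories as expressions, the empty history being $1$.

With $L\diamond K=\{u\alpha v:u\alpha\in L,\ \alpha v\in K\}$ and ${}^\star$ its iteration, the semantics is
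$$\mathcal L(b)=\{\alpha:\alpha\le b\},\qquad \mathcal L(p)=\{\alpha p\beta:\alpha,\beta\in\mathrm{At}\},\qquad \mathcal L(ef)=\mathcal L(e)\diamond\mathcal L(f),$$
$$\mathcal L(e+_bf)=\mathcal L(be)\cup\mathcal L(\bar bf),\qquad \mathcal L(e^{(b)})=\mathcal L(be)^\star\diamond\mathcal L(\bar b).$$

A *triple* is an equation $r=rc$, where $r$ is an expression and $c$ a test. Taking $r=be$ gives the Hoare triple $\{b\}\,e\,\{c\}$. A *word hypothesis* of length $j\ge1$ is a triple with $r=b_0p_1b_1\cdots b_{j-1}p_j$. A *Hoare hypothesis* is a word hypothesis of length one.

For a set $H$ of triples, of total size $\|H\|$, let
$$B=B_H=\bigcup_{(r=rc)\in H}\mathcal L(r\bar c).$$
A string is *legal* if it has no factor in $B$, and $\mathcal L_H(e)$ is the set of legal strings in $\mathcal L(e)$. For word hypotheses this is the semantics of [1].

Call $H$ *$l$-bounded* if all strings in $B$ have length at most $l$, and *bounded* if this holds for some $l$. Word hypotheses of length at most $l$ form an $l$-bounded set. Every finite set of loop-free triples is bounded. Throughout, $n=|e|+|f|$.

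### Previous results

Smolka et al. [2] gave a complete axiomatisation $\mathsf{GKAT}$ of language equivalence, which includes a uniqueness rule (UA). They also gave an $O(n\hat\alpha(n))$ decision procedure. Rot, Schmid and Wagemaker [1] proved the following.

* For a finite set $H$ of word hypotheses of length at most $l$, the equality $\mathcal L_H(e)=\mathcal L_H(f)$ is decidable in time $O((mk)^ln\,\hat\alpha((mk)^ln))$. This bound does not charge for reading $H$ or testing for violations.
* For Hoare hypotheses, $\mathsf{GKAT}+H$ is sound and complete for $\mathcal L_H$.

They ask whether completeness holds for word hypotheses.

To my knowledge these are the best results on the problem. Recent work on symbolic algorithms [4], non-local control flow [5] and continuous algebras with hypotheses [6] concerns other settings. In full Kleene algebra with tests (KAT), hypotheses $r=0$ can be eliminated [7], and propositional Hoare logic is PSPACE-complete when the tests are part of the input [8]. That elimination uses unguarded sums, which GKAT lacks.

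### New results

**Theorem 1 (faster algorithm).** Let $H$ be a finite $l$-bounded set of triples, with $l\ge1$ given. After $O(m^l\|H\|)$ preprocessing of $H$ alone, $\mathcal L_H(e)=\mathcal L_H(f)$ can be decided in time $O(m^l\,n\,\hat\alpha(n))$.

This removes the factor $k^l$ from the main theorem of [1] and covers more hypotheses. The next theorem shows that, under the Strong Exponential Time Hypothesis (SETH), neither the base $m$ nor the product form $m^ln$ can be improved.

**Theorem 2 (optimality).** Consider deciding $\mathcal L_H(e)=\mathcal L_H(f)$, where the input includes a set $H$ of word hypotheses of maximum length $l$. Let $0<\varepsilon<1$.

* **(a)** Under SETH, no algorithm runs in time $m^{(1-\varepsilon)l}(n+\|H\|)^{O(1)}$.
* **(b)** Let $k\ge2$ and let $\rho>0$ be rational. Under SETH, no algorithm runs in time $(m^ln)^{1-\varepsilon}\|H\|^{O(1)}$, even on instances with $m^{\rho l}\le n\le m^{(\rho+\varepsilon)l}$.
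* **(c)** For $k\ge2$ the problem is PSPACE-complete, even with one primitive test.

The next two theorems settle the completeness question.

**Theorem 3 (incompleteness).** Let $t\in T$, $p\in\Sigma$ and $H_0=\{ptp=ptpt\}$. The equation
$$pp=p(pt+_tp)$$
is valid for $\mathcal L_{H_0}$ but not derivable in $\mathsf{GKAT}+H_0$. Moreover, for every finite set $K$ of equations between expressions that are valid for $\mathcal L_{H_0}$, the system $\mathsf{GKAT}+K$ is incomplete for $\mathcal L_{H_0}$.

**Theorem 4 (completeness with one more rule).** Let $\mathsf{GKAT}^+$ be $\mathsf{GKAT}$ together with the rule
$$\frac{ef=ef'}{e(f+_bg)=e(f'+_bg)}\tag{P}$$
For every bounded set $H$ of triples,
$$\mathsf{GKAT}^++H\vdash e=f\iff\mathcal L_H(e)=\mathcal L_H(f).$$

Section 7 extends nearly linear decidability to every fixed finite set of triples, including triples with loops.

## 2. Standard facts

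Write $e\doteq f$ for $\mathcal L(e)=\mathcal L(f)$. Write $\bigoplus_\alpha e_\alpha$ for a nested conditional that runs $e_\alpha$ when the current atom is $\alpha$.

**Axioms.** The system $\mathsf{GKAT}$ consists of equational logic, equational axioms valid for $\doteq$, and the two rules below. Call $e$ *productive* if $\mathcal L(e)\cap\mathrm{At}=\emptyset$.

* **(W3)** From $g=eg+_bf$ with $e$ productive, infer $g=e^{(b)}f$.
* **(UA)** For $i=1,\dots,\nu$ let
 $$R_i(\vec z)=e_{i1}z_1+_{b_{i1}}(\cdots(e_{i\nu}z_\nu+_{b_{i\nu}}d_i)\cdots),$$
 where the $e_{ij}$ are productive, the $d_i$ are tests, and the guards in each $R_i$ are pairwise disjoint. From $g_i=R_i(\vec g)$ and $h_i=R_i(\vec h)$ for all $i$, infer $g_i=h_i$.

Since $e^{(b)}f\doteq e\,e^{(b)}f+_bf$, rule (W3) amounts to the one-equation case of (UA) with an arbitrary expression as $d_1$. Whenever we verify (UA) for a relation, we allow arbitrary expressions $d_i$, so (W3) is covered too.

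**Fact A** [2, 3]. If $e\doteq f$, then $\mathsf{GKAT}\vdash e=f$.

**Automata.** On each atom, a state of a *GKAT automaton* rejects, accepts, or emits one action and moves to one state.

**Fact B** [2]. In time $O(|e|)$ one can construct a GKAT automaton with $O(|e|)$ states, one of which accepts $\mathcal L(e)$.

In particular, $\mathcal L(e)$ is *deterministic*: for every history $u$ and atom $\alpha$, its strings beginning with $u\alpha$ either consist of $u\alpha$ alone or all continue with the same action.

**Fact C** (derivatives; cf. [3]). Every finite set of expressions lies in a finite set $D\ni0$ with the following property. For all $x\in D$ and all atoms $\alpha$, either $\alpha x\doteq\alpha$, or $\alpha x\doteq\alpha px'$ for some $p\in\Sigma$ and $x'\in D$.

Rejection is covered because $0\doteq\alpha p0$. For $D$, take $0$ together with the sets defined by
$$D(b)=\{b\},\qquad D(p)=\{p,1\},\qquad D(e+_bf)=\{e+_bf\}\cup D(e)\cup D(f),$$
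$$D(ef)=D(e)f\cup D(f),\qquad D(e^{(b)})=\{e^{(b)}\}\cup D(e)e^{(b)}.$$
The property follows by structural induction.

## 3. The algorithm: proof of Theorem 1

The queue automaton of [1] stores the current state and the last $l$ atoms and actions. We instead store the state of $l$ steps ago and the atoms read since. Determinism recovers the actions.

**Preprocessing.** For each triple, explore the automaton of $r\bar c$ to depth $l$. There are at most $1+m+\dots+m^l\le2m^l$ paths. Insert their histories into one trie over the alphabet $\mathrm{At}\times\Sigma$. At the node for $u$, record the atoms $\alpha$ with $u\alpha\in B$. This takes time $O(m^l\|H\|)$.

**Windows.** Let $X$ be the disjoint union of the automata for $e$ and $f$. A *window* is a pair $\omega=(x_0,\alpha_1\cdots\alpha_j)$, with $0\le j\le l$, for which $X$ has a path
$$x_0\xrightarrow{\alpha_1\mid p_1}x_1\longrightarrow\cdots\xrightarrow{\alpha_j\mid p_j}x_j.$$
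This path is unique, and there are at most $2m^l|X|$ windows. Define
$$\mathrm{hist}(\omega)=\alpha_1p_1\cdots\alpha_jp_j,\qquad \mathrm{end}(\omega)=x_j,\qquad \mathrm{tail}(\omega)=(x_1,\alpha_2\cdots\alpha_j)\ \ (j\ge1).$$
Write $\omega\cdot\alpha$ for the window obtained by appending $\alpha$, when it exists.

Generate the windows in order of increasing $j$. For each one, store its end, a pointer to its tail, and the trie node of its history if there is one. Each item takes constant time to compute from the window with the last atom removed. For tails, use $\mathrm{tail}(\omega\cdot\alpha)=\mathrm{tail}(\omega)\cdot\alpha$ when $j\ge1$. In the same order compute
$$\mathrm{bad}(\omega,\alpha)=[\mathrm{hist}(\omega)\alpha\in B]\ \vee\ \mathrm{bad}(\mathrm{tail}(\omega),\alpha),$$
omitting the second term when $j=0$. Thus $\mathrm{bad}(\omega,\alpha)$ holds exactly when some suffix of $\mathrm{hist}(\omega)\alpha$ lies in $B$.

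The windows form a GKAT automaton. On atom $\alpha$, the window $\omega$ rejects if $\mathrm{bad}(\omega,\alpha)$ holds. Otherwise it accepts, rejects or emits an action just as $\mathrm{end}(\omega)$ does. After an action it moves to $\omega\cdot\alpha$ if $j<l$, and to $\mathrm{tail}(\omega)\cdot\alpha$ if $j=l$.

Start in the empty window at a state $x$. By induction, after reading a history $u$, the current window records the last $l$ steps of $u$ (all of $u$ if it is shorter). Its end is the state reached from $x$ by $u$. Since $H$ is $l$-bounded, the accepted strings are exactly the legal strings accepted by $x$. The construction takes time $O(m^ln)$.

**Equivalence.** Apply the procedure of [2] to the two initial windows. It first finds the states with empty language, by a backward search in linear time, and replaces transitions into them by rejection. It then runs the Hopcroft–Karp algorithm [9] on a worklist of pairs:

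* A pair already in one union–find class is skipped.
* Otherwise its outputs are compared on every atom. A mismatch shows inequivalence.
* If there is no mismatch, the two classes are merged and the at most $m$ successor pairs are added.

This uses $O(m^ln)$ union and find operations.

The two windows in any examined pair have the same atom sequence, because the next sequence depends only on the current sequence and the atom read. We may therefore use a separate union–find structure for each atom sequence. Each has $O(n)$ elements, so operations cost $O(\hat\alpha(n))$ amortised [10]. The total time is $O(m^ln\hat\alpha(n))$. ∎

## 4. Lower bounds: proof of Theorem 2

SETH [11] states that for every $\delta>0$ there is $\kappa$ such that $\kappa$-SAT on $N$ variables cannot be solved in time $O(2^{(1-\delta)N})$. A $\kappa$-CNF may be assumed to have $O(N^\kappa)$ clauses.

All our reductions take $f=0$. Put $s=|T|$ and fix $t\in T$ and $p\in\Sigma$. For (b) and (c), also fix an action $q\ne p$.

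We encode clauses as forbidden patterns; compare the hardness results for partial words in [12]. Let $z=z_1\cdots z_j$ be a nonempty action word. Let $C$ be a clause over the values of the primitive tests at positions $0,\dots,j$. Let $b_i$ be the conjunction of the negations of the literals of $C$ at position $i$. Define the word hypothesis
$$h(z,C):\qquad b_0z_1\cdots b_{j-1}z_j=b_0z_1\cdots b_{j-1}z_j\,\overline{b_j}.$$
It forbids exactly the factors with action word $z$ whose atoms falsify $C$.

### Part (a)

Given a $\kappa$-CNF $\varphi$ on $N$ variables, put $l=\lceil N/s\rceil$. Identify the variables with test values at positions $0,\dots,l-1$. Take $e=p^l$ and $H=\{h(p^l,C):C\in\varphi\}$. Then $\mathcal L_H(e)\ne\emptyset$ if and only if $\varphi$ is satisfiable. Since $m^l=O(2^N)$ and the instance has polynomial size, the stated running time contradicts SETH.

### Part (b)

We split the variables in two, as in Williams's reduction [13]. The program enumerates assignments to one part. The atoms carry an assignment to the other.

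Let $\varphi=C_1\wedge\dots\wedge C_M$. After adding $O(1)$ unused variables, write $N=a+sd$ with $a=\lceil\rho sd\rceil$. Split the variables into $V_1$ of size $a$ and $V_2$ of size $sd$. Identify $V_2$ with the test values at positions $0,\dots,d-1$. Let $C_j'$ be the possibly empty clause formed by the $V_2$-literals of $C_j$.

**Blocks.** For large $N$ we have $d\ge2\lceil\log_2M\rceil+3$. Define action words $Z_1,\dots,Z_M$ of length $d$. The word $Z_j$ consists of:

1. the prefix $qq$;
2. the $\lceil\log_2M\rceil$-bit expansion of $j-1$, coded by $0\mapsto pp$ and $1\mapsto pq$;
3. at least one padding letter $p$.

In a word $p^iZ_{j_1}\cdots Z_{j_r}$, the factor $qq$ occurs only at the starts of blocks. Hence each $Z_j$ can occur only as a whole block.

**Hypotheses.** The set $H$ contains:

* $h(Z_j,C_j')$ for each $j$;
* for each length-$d$ factor $z$ of some $Z_iZ_j$, the $2s$ hypotheses $h(z,C)$ expressing that the atoms at positions $0$ and $d$ are equal.

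Each of these action words contains $q$. We have $l=d$, and $\|H\|$ is polynomial in $N$.

**Program.** For $\xi\in\{0,1\}^a$, let $j_1<\dots<j_r$ index the clauses in which the assignment $\xi$ to $V_1$ makes no literal true. Put
$$e_\xi=p^dZ_{j_1}\cdots Z_{j_r}.$$
For shorter bit strings put $e_\xi=p(e_{\xi1}+_te_{\xi0})$. Let $e$ be the expression for the empty bit string.

In a string of $\mathcal L(e)$, the values of $t$ at positions $1,\dots,a$ select $\xi$. The action word is then $p^{a+d}Z_{j_1}\cdots Z_{j_r}$, and the atoms are otherwise arbitrary.

**Correctness.** Suppose such a string is legal. If $r=0$, then $\xi$ already satisfies $\varphi$. Otherwise, the equality hypotheses force the first $d$ atoms of every block to be the same sequence $\eta$. The clause hypotheses force $\eta$ to satisfy $C'_{j_1},\dots,C'_{j_r}$. So $(\xi,\eta)$ satisfies $\varphi$.

Conversely, let $(\xi,\eta)$ satisfy $\varphi$. Select $\xi$ at positions $1,\dots,a$. From position $a+1$ onwards, choose atoms with period $d$ so that every block carries $\eta$. A factor of length $d$ containing $q$ starts at position at least $a+1$, so the equality hypotheses hold. The clause hypotheses apply only to whole blocks, so they hold too. The string is legal.

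**Size.** We have $2^a\le n\le2^a\,\mathrm{poly}(N)$. Hence $m^{\rho l}\le n\le m^{(\rho+\varepsilon)l}$ for large $N$, and $m^ln\le2^N\mathrm{poly}(N)$. The reduction takes time $2^{\rho N/(1+\rho)}\mathrm{poly}(N)$.

The supposed algorithm would therefore solve $\kappa$-SAT in time $2^{(1-\delta)N}\mathrm{poly}(N)$, where $\delta=\min\{\varepsilon,1/(1+\rho)\}$. As $\delta$ does not depend on $\kappa$, this contradicts SETH.

### Part (c)

For membership, guess a distinguishing legal string step by step, storing two automaton states and the last $l$ steps. Then apply Savitch's theorem.

For hardness, take a deterministic one-tape polynomial-space machine with a unique accepting configuration. On a given input, encode its configurations cell by cell in $d$ bits, so that each bit of the next configuration depends on $O(1)$ current bits. The step relation is then a polynomial-size CNF without auxiliary variables.

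Let $Z=qp^d$. The values of $t$ at its $d$ interior positions encode a configuration. Put $e=q\,Z\,Z^{(t)}\,qq$. Its action words are $qZ^rqq$ for $r\ge1$, and it tests only atoms at block boundaries.

In these words, $qZ$ occurs only at the start, $Zqq$ only at the end, and $ZZ$ only at consecutive blocks. Use hypotheses $h(qZ,\cdot)$ to fix the initial configuration, $h(ZZ,\cdot)$ to enforce the step relation, and $h(Zqq,\cdot)$ to require the accepting configuration. Then $\mathcal L_H(e)\ne\emptyset$ exactly when the machine accepts. Since PSPACE is closed under complement, equivalence is PSPACE-hard. ∎

## 5. Incompleteness: proof of Theorem 3

Intuitively, $ptp$ fails when $t$ is false after the first action, so GKAT cannot apply the hypothesis inside a program that never fails. We make this precise with a congruence that observes only certain finite behaviours without failure.

In this section legality refers to $H_0$, so
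$$B=\{\alpha p\beta p\gamma:\beta\le t,\ \gamma\le\bar t\}.$$
Write $L[\alpha]$ for the strings of $L$ beginning with $\alpha$, and $g[\alpha]$ for $\mathcal L(g)[\alpha]$. Then
$$(gh)[\alpha]=\bigcup_{u\beta\in g[\alpha]}u\cdot h[\beta].\tag{1}$$

Define *$\alpha$-trees* inductively. The set $\{\alpha\}$ is an $\alpha$-tree. If $q\in\Sigma$ and $G_\beta$ is a $\beta$-tree for **every** atom $\beta$, then $\alpha q\cdot\bigcup_\beta G_\beta$ is an $\alpha$-tree. Trees are finite and nonempty. The *height* of a tree is the greatest length of its strings. A tree is *legal* if all its strings are.

**Lemma 5.** Let $L,L'$ be deterministic languages and $F$ an $\alpha$-tree.

1. If $F\subseteq L$, then $L[\alpha]=F$.
2. If $(L\diamond L')[\alpha]=F$, then $L[\alpha]$ is a tree, and $L'[\beta]$ is a tree whenever $u\beta\in L[\alpha]$.

*Proof.* Both parts are by induction on the height of $F$.

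For part 1, the case $F=\{\alpha\}$ follows from determinism. Otherwise $F=\alpha q\bigcup_\beta G_\beta$, and $L[\alpha]=\alpha qM$ for a deterministic $M$ containing every $G_\beta$. By induction $M[\beta]=G_\beta$ for all $\beta$.

For part 2, if $\alpha\in L$, then $L[\alpha]=\{\alpha\}$ and $L'[\alpha]=F$. Otherwise $L[\alpha]=\alpha qM$ with $M$ deterministic, and $F=\alpha q(M\diamond L')$. So each $(M\diamond L')[\beta]$ is a tree of smaller height. Applying the induction hypothesis to each of them gives both claims. ∎

For $N\ge1$, let $w_N$ be the product of $N$ copies of $1+_tp$, and put
$$e_N=p(p+_tw_N),\qquad f_N=p(pt+_tw_N).$$
Then $\mathcal L(f_N)=\mathcal L(e_N)\setminus B$, so $e_N=f_N$ is valid for $\mathcal L_{H_0}$.

Fix $N$ and let $F_\alpha=e_N[\alpha]$. This is a tree of height $N+1$. It contains the strings $\alpha p\beta p\gamma$ with $\beta\le t$. In all its other strings, every atom between two actions satisfies $\bar t$. Consequently:

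$(*)$ If a string of $F_\alpha$ has a factor in $B$, that factor is the whole string.

Let $\mathcal F$ consist of all legal trees together with the trees $F_\alpha$.

**Lemma 6.** Suppose $(gh)[\alpha]=F\in\mathcal F$. Then $g[\alpha]\in\mathcal F$, and $h[\beta]\in\mathcal F$ whenever $u\beta\in g[\alpha]$. If $\alpha\notin\mathcal L(g)$, these $h[\beta]$ have smaller height than $F$.

*Proof.* By Lemma 5, all these sets are trees, hence nonempty. By (1), every string in $g[\alpha]$ is a prefix of a string in $F$, and $u\cdot h[\beta]\subseteq F$. This proves the height claim. It also proves the lemma when $F$ is legal.

Now let $F=F_\alpha$. If $\alpha\in\mathcal L(g)$, then $g[\alpha]=\{\alpha\}$ and $h[\alpha]=F$, and we are done. Otherwise, the strings of each relevant $h[\beta]$ are proper suffixes of strings in $F$. They are legal by $(*)$.

It remains to treat the case where $g[\alpha]$ is not legal. By $(*)$, it then contains some $\alpha p\beta p\gamma$ with $\beta\le t$. Being a tree, it contains a string beginning with $\alpha p\beta p\gamma'$ for every atom $\gamma'$. The only string in $F$ with that beginning is $\alpha p\beta p\gamma'$ itself. Hence $\alpha p\beta p\gamma'\in g[\alpha]$ and $h[\gamma']=\{\gamma'\}$ for every $\gamma'$. Thus $h\doteq1$ and $g[\alpha]=F\in\mathcal F$. ∎

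Define $g\approx h$ to mean that, for all atoms $\alpha$ and all $F\in\mathcal F$,
$$g[\alpha]=F\iff h[\alpha]=F.$$
This is an equivalence relation containing $\doteq$. On tests it is Boolean equivalence, since every $\{\alpha\}$ lies in $\mathcal F$.

**Lemma 7.** The relation $\approx$ is a congruence closed under (UA) and (W3).

*Proof.* By symmetry it suffices to prove one implication in each case. Let $g\approx g'$, $h\approx h'$ and $F\in\mathcal F$.

*Conditionals.* The set $(g+_bh)[\alpha]$ is $g[\alpha]$ or $h[\alpha]$, according to whether $\alpha\le b$.

*Products.* Suppose $(gh)[\alpha]=F$. By Lemma 6, the sets $g[\alpha]$ and $h[\beta]$ appearing in (1) lie in $\mathcal F$. They are therefore unchanged on passing to $g'$ and $h'$. So $(g'h')[\alpha]=F$.

*Loops.* We show that $g^{(b)}[\alpha]=F$ implies $g'^{(b)}[\alpha]=F$, by induction on the height of $F$. If $\alpha\le\bar b$, both sets are $\{\alpha\}$. If $\alpha\le b$, then $F=(g\,g^{(b)})[\alpha]$. Also $\alpha\notin\mathcal L(g)$, since otherwise $g[\alpha]=\{\alpha\}$ and $g^{(b)}[\alpha]=\emptyset$. Lemma 6, the induction hypothesis and (1) give
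$$F=(g'g'^{(b)})[\alpha]=g'^{(b)}[\alpha].$$

*Uniqueness.* Suppose $g_i\approx R_i(\vec g)$ and $h_i\approx R_i(\vec h)$ for all $i$. We show that $g_i[\alpha]=F$ implies $h_i[\alpha]=F$, by induction on the height of $F$, simultaneously for all $i$ and $\alpha$.

We have $R_i(\vec g)[\alpha]=F$. If $\alpha$ selects the branch $d_i$, then $R_i(\vec h)[\alpha]=F$ directly. Otherwise $F=(e_{ij}g_j)[\alpha]$ for the selected $j$, with $e_{ij}$ productive. Lemma 6, the induction hypothesis and (1) give $F=(e_{ij}h_j)[\alpha]=R_i(\vec h)[\alpha]$. In both cases $h_i[\alpha]=F$. ∎

*Proof of Theorem 3.* Given $K$, choose $N$ such that no $g[\alpha]$, for $g$ a side of an equation in $K$, is a tree of height $N+1$. This is possible because there are finitely many such sets.

Let $g=h$ be an equation of $K$, in either orientation, and suppose $g[\alpha]=F\in\mathcal F$. By the choice of $N$, the tree $F$ is legal. So
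$$F\subseteq\mathcal L_{H_0}(g)=\mathcal L_{H_0}(h)\subseteq\mathcal L(h),$$
and Lemma 5 gives $h[\alpha]=F$. Thus $g\approx h$.

By Lemma 7, every equation derivable in $\mathsf{GKAT}+K$ holds for $\approx$. But $e_N[\alpha]=F_\alpha\ne f_N[\alpha]$. So the valid equation $e_N=f_N$ is not derivable.

For $K=H_0$ we may take $N=1$, because neither $(ptp)[\alpha]$ nor $(ptpt)[\alpha]$ is a tree. Finally, $e_1\doteq pp$ and $f_1\doteq p(pt+_tp)$. ∎

## 6. Completeness: proof of Theorem 4

Rule (P) permits case analysis after a program has run. Quasi-equations in a similar spirit occur in Jackson and Stokes's axiomatisations of partial functions with if-then-else [14].

### Soundness

Factors of legal strings are legal. Whether a string belongs to a compound expression depends only on which of its factors belong to the immediate subexpressions. Hence equality under $\mathcal L_H$ is a congruence. It contains $\doteq$. It also contains $H$, because $\mathcal L(r)$ and $\mathcal L(rc)$ differ only on $\mathcal L(r\bar c)\subseteq B$.

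For (UA), productivity implies that membership of $w$ in $\mathcal L(R_i(\vec g))$ depends on $\vec g$ only through strictly shorter suffixes of $w$. By induction on length, any two solutions agree on legal strings.

For (P), assume $\mathcal L_H(ef)=\mathcal L_H(ef')$. Let $w=u\beta v$ be legal, with $u\beta\in\mathcal L(e)$ and $\beta v\in\mathcal L(f+_bg)$. If $\beta\le\bar b$, then $w\in\mathcal L(e(f'+_bg))$ immediately. Otherwise $w\in\mathcal L(ef)$, and so $w\in\mathcal L(ef')$. By determinism, $u\beta$ is the only prefix of $w$ in $\mathcal L(e)$. Hence $\beta v\in\mathcal L(f')$, as required. The other inclusion is symmetric.

### Removing forbidden prefixes

Let $H$ be $l$-bounded, so $B$ is finite. Write $\equiv$ for derivability in $\mathsf{GKAT}^++H$. By Fact A, $\doteq$ implies $\equiv$.

**Lemma 8.** For every $w\in B$ we have $w\equiv0$.

*Proof.* Let $w=\alpha_0p_1\cdots p_j\alpha_j\in\mathcal L(g_0)$, where $g_0=r\bar c$ and $(r=rc)\in H$. Then $g_0\equiv rc\bar c\equiv0$. Fact C gives $g_1,\dots,g_j$ with
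$$\alpha_ig_i\doteq\alpha_ip_{i+1}g_{i+1}\quad(i<j),\qquad \alpha_jg_j\doteq\alpha_j.$$
Let $u_i=\alpha_0p_1\cdots\alpha_{i-1}p_i$, with $u_0=1$. If $u_ig_i\equiv0\equiv u_i0$, then (P) gives
$$u_i\alpha_ig_i\doteq u_i(g_i+_{\alpha_i}0)\equiv u_i(0+_{\alpha_i}0)\doteq0.$$
For $i<j$ this says $u_{i+1}g_{i+1}\equiv0$. For $i=j$ it says $w\equiv0$. The lemma follows by induction on $i$. ∎

Call a string *clean* if it has no prefix in $B$.

**Lemma 9.** If $\mathcal L(e)$ and $\mathcal L(f)$ contain the same clean strings, then $e\equiv f$.

*Proof.* We prove a more general claim for histories $u$ with $j\le l$ actions, by downward induction on $j$: if $ue$ and $uf$ have the same clean strings, then $ue\equiv uf$.

First we show $u\alpha e\equiv u\alpha f$ for each atom $\alpha$.

* Suppose $u\alpha$ is not clean. It has a prefix $w\in B$, so both sides are $\equiv0$ by Lemma 8.
* Suppose $u\alpha$ is clean and $j=l$. Every string beginning with $u\alpha$ is then clean, so $u\alpha e\doteq u\alpha f$.
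* Suppose $u\alpha$ is clean and $j<l$. Then $\alpha$ lies in both of $\mathcal L(e),\mathcal L(f)$ or in neither. If it lies in both, both sides are $\doteq u\alpha$. If in neither, write $\alpha e\doteq\alpha pe'$ and $\alpha f\doteq\alpha qf'$. When $p=q$, apply the induction hypothesis to $u\alpha p$. When $p\ne q$, the languages of $u\alpha pe'$ and $u\alpha qf'$ are disjoint, so neither contains a clean string. The induction hypothesis then gives $u\alpha pe'\equiv u\alpha p0\equiv0$, and likewise $u\alpha qf'\equiv0$.

Now enumerate the atoms as $\alpha_1,\dots,\alpha_m$ and put $h_i=f+_{\alpha_1\vee\dots\vee\alpha_i}e$. Then $h_0\doteq e$, $h_m\doteq f$, and
$$h_{i-1}\doteq\alpha_ie+_{\alpha_i}h_{i-1},\qquad h_i\doteq\alpha_if+_{\alpha_i}h_{i-1}.$$
Applying (P) to $u\alpha_ie\equiv u\alpha_if$ gives $uh_{i-1}\equiv uh_i$. Chaining these equations gives $ue\equiv uf$. ∎

### Removing forbidden factors

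Not every finite GKAT automaton is described by an expression [3], so we do not try to express $\mathcal L_H(e)$. Instead, we remove only the finitely many prefixes forbidden by the history read so far, and let (UA) handle later positions.

For a finite set $S$ of strings, let $S_{\alpha p}=\{v:\alpha pv\in S\}$. For every expression $x$ there is an expression $x\ominus S$ with
$$\mathcal L(x\ominus S)=\{w\in\mathcal L(x): w\text{ has no prefix in }S\}.$$
To construct it, put $x\ominus\emptyset=x$. For $S\neq\emptyset$, put $x\ominus S=\bigoplus_\alpha y_\alpha$, where
$$y_\alpha=\begin{cases}0&\text{if }\alpha\in S,\\ 1&\text{if }\alpha\notin S\text{ and }\alpha x\doteq\alpha,\\ p\,(x'\ominus S_{\alpha p})&\text{if }\alpha\notin S\text{ and }\alpha x\doteq\alpha px'.\end{cases}$$
In the last case choose any such $p$ and $x'$. The recursion terminates because the strings of $S$ get shorter.

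Suppose $\mathcal L_H(e)=\mathcal L_H(f)$. Take $D\ni e,f,0$ as in Fact C. Let $W$ be the finite set of suffixes of strings in $B$, and define the finite set
$$I=\{(x,y,S):x,y\in D,\ S\subseteq W,\ \mathcal L_H(x\ominus S)=\mathcal L_H(y\ominus S)\}.$$
For $i=(x,y,S)\in I$, put $g_i=x\ominus S$ and $h_i=y\ominus S$. Since $(e,f,\emptyset)\in I$, it suffices to prove $g_i\equiv h_i$ for all $i\in I$.

Fix $i=(x,y,S)$ and put $S^+=S\cup B\subseteq W$. Lemma 9 gives
$$g_i\equiv x\ominus S^+,\qquad h_i\equiv y\ominus S^+.$$
Each atom $\alpha$ falls under one of the following cases.

**Case 0: $\alpha\in S^+$.** Then $\alpha g_i\equiv0\equiv\alpha h_i$.

**Case 1: $\alpha\notin S^+$ and $\alpha\in\mathcal L(x)\cup\mathcal L(y)$.** The string $\alpha$ is legal and has no prefix in $S$. As $i\in I$, it lies in both languages. So $\alpha g_i\equiv\alpha\equiv\alpha h_i$.

**Case 2: otherwise.** Choose $x',y'\in D$ and actions $p,q$ with $\alpha x\doteq\alpha px'$ and $\alpha y\doteq\alpha qy'$. If $y=0$, choose $q=p$ and $y'=0$. Then
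$$\alpha g_i\equiv\alpha p\,(x'\ominus S^+_{\alpha p}),\qquad \alpha h_i\equiv\alpha q\,(y'\ominus S^+_{\alpha q}).\tag{2}$$

Let $v$ be legal with no prefix in $S^+_{\alpha p}$. Then $\alpha pv$ has no prefix in $S\cup B$, and all its other factors are factors of $v$. So $\alpha pv$ is legal and has no prefix in $S$. It therefore belongs to $\mathcal L(x)$ exactly when it belongs to $\mathcal L(y)$. The same holds with $q$ in place of $p$. This gives two subcases.

* **Case 2a: $p=q$.** Then $j=(x',y',S^+_{\alpha p})$ belongs to $I$. By (2), $\alpha g_i\equiv\alpha pg_j$ and $\alpha h_i\equiv\alpha ph_j$.
* **Case 2b: $p\ne q$.** No string of $\mathcal L(y)$ begins with $\alpha p$, and no string of $\mathcal L(x)$ begins with $\alpha q$. Hence $(x',0,S^+_{\alpha p})$ and $(y',0,S^+_{\alpha q})$ belong to $I$.

We use these cases to build a system for (UA):

* $b_{ij}$ is the disjunction of the atoms for which Case 2a leads from $i$ to $j$.
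* $d_i$ is the disjunction of the atoms in Case 1.
* $e_{ij}=\bigoplus_\alpha p_{i,\alpha}$, where $p_{i,\alpha}$ is the action of Case 2a if that case applies, and an arbitrary action otherwise.

The $e_{ij}$ are productive, and for each $i$ the guards $b_{ij}$ are disjoint. Since $z\doteq\bigoplus_\alpha\alpha z$ for every expression $z$, we can check the equations of this system one atom at a time. We apply (UA) twice.

First restrict the system to the set $I_0$ of indices whose second component is $0$. By our choices, Case 2b does not occur there, and Case 2a stays within $I_0$. Both $\vec g$ and $\vec h$ therefore solve the restricted system. By (UA),
$$x\ominus S\equiv0\ominus S\doteq0\qquad\text{whenever }(x,0,S)\in I.$$

Together with (2), this shows that $\alpha g_i\equiv0\equiv\alpha h_i$ in Case 2b, for every $i\in I$. Hence $\vec g$ and $\vec h$ both solve the full system. A second application of (UA) gives $g_i\equiv h_i$ for all $i\in I$. In particular $e\equiv f$. ∎

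**Remarks.**

1. The proof uses (P) only in two forms: from $ef=0$ infer $ebf=0$, and from $ebf=ebf'$ infer $e(f+_bg)=e(f'+_bg)$. Both hold in every KAT. So (P) may be replaced by two rules that are also valid for nondeterministic actions.

2. Boundedness cannot simply be dropped. Let $H=\{q(tp)^j=q(tp)^jt:j\ge0\}$ with $q\ne p$. Then $\mathcal L_H(qp^{(t)})=\emptyset$, but this fails for every finite subset of $H$. A finite derivation uses only finitely many hypotheses, so by soundness none proves $qp^{(t)}=0$.

## 7. Triples with loops

The second part of the next proposition uses fresh tests as intermediate assertions. This resembles the use of weakest preconditions by Kozen and Tiuryn [15].

**Proposition 10.** Let $H$ be any finite set of triples.

1. The equality $\mathcal L_H(e)=\mathcal L_H(f)$ is decidable in time $2^{O(\|H\|)}n\hat\alpha(n)$.
2. Using $O(\|H\|)$ fresh primitive tests, one can construct a test $\iota$ and a finite set $H^\sharp$ of Hoare hypotheses such that, for all $e,f$ over the original tests,
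$$\mathcal L_H(e)=\mathcal L_H(f)\iff\mathsf{GKAT}+H^\sharp\vdash\iota e=\iota f.$$

*Proof.* Let $Q$ be the disjoint union of the automata for the expressions $r\bar c$, with initial states $Q_0$. Then $|Q|=O(\|H\|)$.

Along a string, let $P_j\subseteq Q$ be the set of states reached at position $j$ by runs started in $Q_0$ at positions $i\le j$. Thus $P_0=Q_0$, and $P_{j+1}$ is determined by $P_j$, $\alpha_j$ and $p_{j+1}$. The string is legal exactly when, for every $j$, no state in $P_j$ accepts $\alpha_j$.

For part 1, pair the states of the automata for $e$ and $f$ with subsets $P\subseteq Q$, updated in this way. Reject whenever a state in $P$ accepts the current atom. Then test equivalence as in Section 3. The two states in each examined pair share the same $P$, so again each union–find structure has $O(n)$ elements. The bound follows.

For part 2, add a test $t_x$ for each $x\in Q$. Let $A_x$ be the disjunction of the atoms accepted by $x$, and put
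$$\iota=\bigwedge_{x\in Q_0}t_x\ \wedge\ \bigwedge_{x\in Q}\overline{t_x\wedge A_x}.$$
Let $H^\sharp$ contain $p=p\iota$ for each action $p$, and $(t_x\wedge\alpha)p=(t_x\wedge\alpha)p\,t_y$ for each transition $x\xrightarrow{\alpha\mid p}y$ of $Q$. Let $V$ be the set of $H^\sharp$-legal strings whose first atom satisfies $\iota$. Let $\pi$ erase the fresh tests.

We claim that $\pi(V)$ is the set of $H$-legal strings. In a string of $V$, every atom satisfies $\iota$. By induction on $j$, the test $t_x$ holds at position $j$ for all $x\in P_j$. So no state in $P_j$ accepts the atom at position $j$, and the projection is legal. Conversely, a legal string lifts to $V$ by making $t_x$ true at position $j$ exactly when $x\in P_j$.

For $e$ over the original tests,
$$\mathcal L_{H^\sharp}(\iota e)=\{w\in V:\pi(w)\in\mathcal L(e)\}.$$
Hence $\mathcal L_H(e)=\mathcal L_H(f)$ if and only if $\mathcal L_{H^\sharp}(\iota e)=\mathcal L_{H^\sharp}(\iota f)$. Soundness and completeness for Hoare hypotheses [1] finish the proof. ∎

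The authors of [1] suggest proving completeness by a reduction with fresh variables, followed by a translation of derivations back to $\mathsf{GKAT}+H$. Proposition 10 shows that such a reduction exists. Theorem 3 shows that the translation back is impossible in general. Whether rule (P) suffices for finite sets of triples with loops, without fresh tests, remains open.

## References

1. J. Rot, T. Schmid, J. Wagemaker. GKAT with Hoare hypotheses. CONCUR 2026, LIPIcs 391, article 7.
2. S. Smolka, N. Foster, J. Hsu, T. Kappé, D. Kozen, A. Silva. Guarded Kleene algebra with tests: verification of uninterpreted programs in nearly linear time. POPL 2020. arXiv:1907.05920.
3. T. Schmid, T. Kappé, D. Kozen, A. Silva. Guarded Kleene algebra with tests: coequations, coinduction, and completeness. ICALP 2021. arXiv:2102.08286.
4. C. Zhang, Q. Fu, H. Ji, I. Santacruz Del Valle, A. Silva, M. Gaboardi. Outrunning big KATs: efficient decision procedures for variants of GKAT. arXiv:2601.09986.
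5. S. Van Koevering, A. Silva, C. Zhang, T. Kappé. CF-GKAT: a complete calculus for non-local control flow. arXiv:2611.14201.
6. L. Mulder, D. Pous, J. Wagemaker. Continuous algebras with hypotheses. CONCUR 2026. arXiv:2605.18450.
7. D. Kozen, F. Smith. Kleene algebra with tests: completeness and decidability. CSL 1996. Building on E. Cohen, Hypotheses in Kleene algebra, technical report, 1994.
8. D. Kozen. On Hoare logic and Kleene algebra with tests. ACM Trans. Comput. Logic 1(1), 2000.
9. J. Hopcroft, R. Karp. A linear algorithm for testing equivalence of finite automata. Technical report, Cornell University, 1971.
10. R. Tarjan. Efficiency of a good but not linear set union algorithm. J. ACM 22(2), 1975.
11. R. Impagliazzo, R. Paturi. On the complexity of k-SAT. J. Comput. Syst. Sci. 62(2), 2001.
12. B. Blakeley, F. Blanchet-Sadri, J. Gunter, N. Rampersad. On the complexity of deciding avoidability of sets of partial words. DLT 2009.
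13. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theoret. Comput. Sci. 348, 2005.
14. M. Jackson, T. Stokes. Monoids with tests and the algebra of possibly non-halting programs. arXiv:1408.4498.
15. D. Kozen, J. Tiuryn. On the completeness of propositional Hoare logic. Information Sciences 139, 2001.
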